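\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sto}{\overset{\mathcal{L}(\mu)}{\Longrightarrow}}
\newcommand{\nto}{\overset{\nu}{\Longrightarrow}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

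\begin{document}

\begin{center}
{\Large\bf Occupation times of infinite ergodic transformations\\[2pt]
without dynamical separation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The multiray arcsine law of Sera and Yano concerns sets which an orbit cannot pass between without visiting a junction of finite measure. We remove this hypothesis, keeping only a compactness condition which is implied by theirs and is automatic for Markov chains. For regularly varying and balanced wandering rates, we find a necessary and sufficient condition for the generalized arcsine law. Without assuming regular variation, we determine all possible limit distributions of the occupation time ratios. We also show that Lamperti's distribution is the largest of them in the convex order. This holds for each coordinate, and can fail jointly for three sets.
\end{abstract}

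%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

L\'evy \cite{Le} found that the fraction of time during which a Brownian motion is positive has the arcsine density
\begin{align*}
 \frac{1}{\pi\sqrt{y(1-y)}},\qquad 0<y<1 .
\end{align*}
Lamperti \cite{La} considered processes on two sets which communicate only through a single recurrent state. He showed that the limits of the occupation time ratios form a two-parameter family, now called the generalized arcsine distributions. Thaler \cite{T02} obtained these limits for interval maps with indifferent fixed points. Thaler--Zweim\"uller \cite{TZ} and Zweim\"uller \cite{Z07} treated abstract transformations preserving an infinite measure.

Sera--Yano \cite{SY} extended the last result to the joint law of the occupation times of $d$ sets $A_1,\dots,A_d$. Their hypotheses are of three kinds: a set $Y$ of finite measure \emph{dynamically separates} the $A_i$'s, that is, each excursion from $Y$ stays in one of them; the entrance densities of $Y$ form a precompact family; and the wandering rates are regularly varying and balanced. They also proved that, given the first two, the third is necessary for a non-trivial limit. Later developments include Sera's functional limit theorem under a mixing condition \cite{S20}, his large deviation estimates \cite{S24}, the application to empirical measures by Coates--Melbourne--Talebi \cite{CMT}, and Yamato's theorem for time-changed regenerative processes \cite{Ya}. In the arcsine laws of these papers, too, each excursion is assigned as a whole to one ray.

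Without separation other limits occur. For example, Spitzer \cite{Sp} obtained beta distributions for random walks which jump over the origin, and Lenci--Munday \cite{LM} gave conditions under which the time averages of a bounded observable converge to a constant.

In this paper the excursions may move freely between the sets. Under a compactness condition alone (Assumption \ref{ass:comp}), we prove the following.
\begin{enumerate}
\item[(1)] Among the generalized arcsine law, the hypothesis of \cite{SY} on the wandering rates, and an averaged condition which we call \emph{asymptotic separation}, any two imply the third (Theorem \ref{thm:arcsine}). This contains both main theorems of \cite{SY}, and shows exactly how much separation the arcsine law needs.
\item[(2)] If the wandering rate is regularly varying and long excursions have a limiting shape, then the occupation time ratios converge to an explicit law (Theorem \ref{thm:direct}).
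\item[(3)] Every limit is one of these laws, even if neither regular variation nor a limiting shape is assumed, and all of them occur (Theorem \ref{thm:inverse}).
\item[(4)] The limit for any one set is dominated in the convex order by the Lamperti distribution having the same mean and the index given by the wandering rate (Theorem \ref{thm:convex}).
\end{enumerate}
The new limits already appear for the most classical infinite ergodic transformation.

\begin{Ex}[Boole's transformation]\label{ex:boole}
The map $Tx=x-1/x$ preserves the Lebesgue measure on $\bR$, and is conservative and ergodic \cite{AW}. For $c\in\bR$, let
\begin{align*}
 A^{[c]}:=\big\{x\neq0\;;\;\lfloor x^2+c\log|x|\rfloor\text{ is even}\big\}.
\end{align*}
Under every absolutely continuous initial distribution, $n^{-1}\sum_{k<n}1_{A^{[c]}}\circ T^k$ converges in distribution. The limit has mean $1/2$ and variance
\begin{align}\label{eq:boolevar}
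 \frac18-\frac18\int_0^1\frac{du}{u^{3/2}}\int_0^u
 \dist\Big(\frac{c-1}{2}\log\frac{1-r}{1-u},\,2\bZ\Big)dr .
\end{align}
For $c=1$ it is the arcsine distribution. For every other $c$ it is strictly smaller than the arcsine distribution in the convex order. The proof is in Subsection \ref{subsec:boole}.
\end{Ex}

As in \cite{SY}, we work with double Laplace transforms, and we use Zweim\"uller's compactness argument \cite{Z07} in place of the renewal property. The resulting formula is a dynamical version of the excursion formula for regenerative processes; see Barlow--Pitman--Yor \cite{BPY} and Pitman--Yor \cite{PY}. We regard it as an equation which is \emph{linear} in the law of one excursion. Expanding this equation to second order gives (1). Averaging it over suitable ranges of scales gives (3). For (4), we move each excursion onto the ray which it currently occupies, and show that this turns the equation into an inequality.

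Section \ref{sec:main} contains the statements and the applications. In Section \ref{sec:lap} we obtain a necessary and sufficient condition for convergence in distribution, and in Section \ref{sec:scaling} we study limits along subsequences. The main theorems are proved in Sections \ref{sec:direct}, \ref{sec:inverse} and \ref{sec:convex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

Throughout, $T$ is a conservative, ergodic, measure preserving transformation (CEMPT) of a $\sigma$-finite measure space $(X,\cA,\mu)$ with $\mu(X)=\infty$; see \cite{A97}. We fix a set $Y$ of finite positive measure and normalize $\mu$ so that $\mu(Y)=1$. Let $\varphi(x):=\min\{k\geq1\,;\,T^kx\in Y\}$. The first return map $T_Y:=T^\varphi$ preserves $\mu|_Y$. The dual operators of $T$ and $T_Y$ on $L^1$ are denoted by $\widehat T$ and $\widehat T_Y$. For $t>0$, put
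\begin{align*}
 \tau(t):=\mu(Y\cap\{\varphi>t\}),\qquad
 \mu_t:=\mu(\,\cdot\mid Y\cap\{\varphi>t\}).
\end{align*}
The letter $\nu$ always stands for a probability measure with $\nu\ll\mu$. We write $\nto$ for convergence in distribution under $\nu$, and $\sto$ when this holds for all $\nu$. The class of functions regularly varying at infinity with index $\rho$ is denoted by $\cR_\rho$; see \cite{BGT}.

Let $d\geq2$. For $x\in[0,\infty)^d$ we put $|x|:=\sum_ix_i$, while $\|\cdot\|$ is the Euclidean norm. Let $\Delta:=\{x\in[0,\infty)^d\,;\,|x|=1\}$, with vertices $e^{(1)},\dots,e^{(d)}$, and let $\one:=(1,\dots,1)$. We fix a measurable function $f:X\to\Delta$ and set
\begin{align*}
 S_t=(S_t^{(1)},\dots,S_t^{(d)}):=\int_0^tf\circ T^{\lfloor u\rfloor}\,du,\qquad t\geq0 .
\end{align*}
Thus $S_n=\sum_{k<n}f\circ T^k$ and $|S_t|=t$. A dot denotes the time derivative. The main case is $f=(1_{A_1},\dots,1_{A_d})$ for a measurable partition $X=\sum_iA_i$. The general case covers bounded observables, after an affine change of coordinates. Define
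\begin{align*}
 w(t):=\int_Y\varphi\wedge t\,d\mu=\int_0^t\tau(u)du,\qquad
 w_i(t):=\int_YS^{(i)}_{\varphi\wedge t}\,d\mu .
\end{align*}
Then $w=\sum_iw_i$, and $w(n)=\mu(\bigcup_{k<n}T^{-k}Y)$ is the wandering rate of $Y$. The function $w$ is concave and increases to infinity. In particular,
\begin{align}\label{eq:concave}
 w(rt)\leq(1\vee r)w(t),\qquad r,t>0.
\end{align}
The upper Matuszewska index of $t/w(t)$ is
\begin{align*}
 \bar\alpha:=\inf\Big\{\rho\;;\;\sup_{1\leq s\leq t}\Big(\frac st\Big)^{\rho}\,
 \frac{t/w(t)}{s/w(s)}<\infty\Big\}\in[0,1].
\end{align*}
It is always defined. If $w\in\cR_{1-\alpha}$, then $\bar\alpha=\alpha$ by Potter's bounds.

\begin{Ass}\label{ass:comp}
For each $\lambda\in(0,\infty)^d$, the functions
\begin{align*}
 H_{\lambda,t}:=\frac1{w(t)}\widehat T_Y\big((\lambda\cdot S_\varphi)\wedge t\big),\qquad t>0,
\end{align*}
form a strongly precompact subset of $L^1(\mu)$.
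\end{Ass}

The map $t\mapsto H_{\lambda,t}$ is continuous, and constant near $0$. To verify the assumption it is therefore enough to find, for each $\lambda$ and $\varepsilon>0$, a compact set whose $\varepsilon$-neighborhood contains $H_{\lambda,t}$ for all large $t$.

\begin{Def}\label{def:sep}
We say that $Y$ \emph{asymptotically separates} $f$ if
\begin{align*}
 \sigma(t):=\frac1{t\,w(t)}\sum_{i<j}\int_YS^{(i)}_{\varphi\wedge t}\,S^{(j)}_{\varphi\wedge t}\,d\mu\to0,
 \quad\text{as $t\to\infty$.}
\end{align*}
\end{Def}

\begin{Rem}[the setting of \cite{SY}]\label{rem:SY}
Suppose that $X=Y+\sum_iA_i$ and that $Y$ dynamically separates the $A_i$'s. Let $f=e^{(i)}$ on $A_i$ and $f=e^{(1)}$ on $Y$. Then $\sigma(t)\leq1/t$. Let $Y_k$ be the set of points which first enter $Y$ at time $k$. Lemma 4.1 of \cite{SY} states that
\begin{align*}
 \widehat T^k1_{Y_k\cap A_i}=\widehat T_Y1_{Y\cap T^{-1}A_i\cap\{\varphi>k\}},\qquad k\geq1 .
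\end{align*}
Hence our $w_i(n)$ differs from the wandering rate $\sum_{k<n}\mu(Y_k\cap A_i)$ of \cite{SY} by at most $1$, and
\begin{align*}
 H_{\lambda,t}=\frac1{w(t)}\sum_{i=1}^d\lambda_i\sum_{1\leq k\leq t/\lambda_i}\widehat T^k1_{Y_k\cap A_i}
 +O\Big(\frac1{w(t)}\Big)\quad\text{in $L^1(\mu)$}.
\end{align*}
The inner sums have integrals $O(w(t))$ by \eqref{eq:concave}. Assumption 2.2 of \cite{SY} says that they are precompact after division by their integrals. It therefore implies Assumption \ref{ass:comp}.
\end{Rem}

\subsection{Limit distributions}

The law of a $\Delta$-valued random variable $\zeta$ is determined by the transform
\begin{align*}
 G_\zeta(\lambda):=\bE\Big[\frac1{\lambda\cdot\zeta}\Big]=\int_0^\infty\bE\big[e^{-u\lambda\cdot\zeta}\big]du,
 \qquad\lambda\in(0,\infty)^d,
\end{align*}
because the expansion of $G_\zeta(\one+\varepsilon\eta)$ in $\varepsilon$ gives all moments of $\eta\cdot\zeta$. For $\alpha\in[0,1]$ and $\beta\in\Delta$, the multidimensional generalized arcsine variable $\zeta_{\alpha,\beta}$ is characterized by
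\begin{align}\label{eq:Garc}
 G_{\zeta_{\alpha,\beta}}(\lambda)=\frac{\sum_i\beta_i\lambda_i^{\alpha-1}}{\sum_i\beta_i\lambda_i^\alpha};
\end{align}
see \cite{BPY} and Proposition 2.6 of \cite{SY}. Its coordinates have Lamperti's distributions. Expansion at $\one$ gives
\begin{align}\label{eq:momarc}
 \bE\zeta_{\alpha,\beta}=\beta,\qquad
 \bE\big[(\eta\cdot\zeta_{\alpha,\beta})^2\big]=(1-\alpha)\sum_i\beta_i\eta_i^2\quad\text{if $\eta\cdot\beta=0$.}
\end{align}
In particular, $\bE\|\zeta_{\alpha,\beta}-\beta\|^2=(1-\alpha)b(\beta)$, where $b(\beta):=\sum_i\beta_i(1-\beta_i)$.

Let $\cE$ be the set of Lipschitz paths $\gamma=(\gamma_u)_{0\leq u\leq1}$ with $\gamma_0=0$ and $\dot\gamma_u\in\Delta$ a.e. It is compact in the uniform topology. The \emph{shape} of the first excursion is the map $\Xi:Y\to\cE$ given by $\Xi_u:=S_{u\varphi}/\varphi$.

\begin{Def}\label{def:M}
For $\alpha\in(0,1)$ and an $\cE$-valued random variable $\gamma$, we denote by $\zeta(\alpha,\gamma)$ a $\Delta$-valued random variable with
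\begin{align}\label{eq:Gshape}
 G_{\zeta(\alpha,\gamma)}(\lambda)=
 \frac{\alpha\int_0^1\bE\big[(\lambda\cdot\gamma_u)^{\alpha-1}\big]du}{\bE\big[(\lambda\cdot\gamma_1)^\alpha\big]} .
\end{align}
Let $\cM_\alpha$ be the set of the laws so obtained. Let $\cM_0$ be the set of all laws on $\Delta$, and $\cM_1$ the set of point masses on $\Delta$.
\end{Def}

The existence of $\zeta(\alpha,\gamma)$ for every $\gamma$ is shown at the end of Section \ref{sec:inverse}. If $\gamma_u=ue^{(i)}$ with probability $\beta_i$, then \eqref{eq:Gshape} reduces to \eqref{eq:Garc}. Since $(\lambda\cdot\gamma_1)^\alpha=\alpha\int_0^1(\lambda\cdot\dot\gamma_u)(\lambda\cdot\gamma_u)^{\alpha-1}du$, the variable $\zeta=\zeta(\alpha,\gamma)$ satisfies
\begin{align*}
 \frac1{G_\zeta(\one+\varepsilon\eta)}=1+\varepsilon\,
 \frac{\int_0^1\bE[(\eta\cdot\dot\gamma_u)(u+\varepsilon\eta\cdot\gamma_u)^{\alpha-1}]du}
 {\int_0^1\bE[(u+\varepsilon\eta\cdot\gamma_u)^{\alpha-1}]du}.
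\end{align*}
Consequently $\bE\zeta=\alpha\int_0^1\bE[\dot\gamma_u]u^{\alpha-1}du$, and
\begin{align}\label{eq:momshape}
 \bE\big[(\eta\cdot\zeta)^2\big]=\alpha(1-\alpha)\int_0^1\bE\big[(\eta\cdot\dot\gamma_u)(\eta\cdot\gamma_u)\big]u^{\alpha-2}du
 \quad\text{if $\eta\cdot\bE\zeta=0$.}
\end{align}

\subsection{Limit theorems in a general setting}

For $\alpha\in[0,1]$ and $\beta\in\Delta$, consider the following conditions:
\begin{itemize}
\item[(A)] $S_n/n\sto\zeta_{\alpha,\beta}$;
\item[(A$'$)] for some $\nu$, $\int(S_n/n)\,d\nu\to\beta$ and $\int\|S_n/n-\beta\|^2d\nu\to(1-\alpha)b(\beta)$;
\item[(R)] $w\in\cR_{1-\alpha}$, and $w_i(t)/w(t)\to\beta_i$ for each $i$;
\item[(S)] $Y$ asymptotically separates $f$.
\end{itemize}
Clearly (A) implies (A$'$). Under Assumption \ref{ass:comp}, the second half of (R) is equivalent to the first half of (A$'$); see Lemma \ref{lem:moments}.

\begin{Thm}[characterization of the arcsine law]\label{thm:arcsine}
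Under Assumption \ref{ass:comp}, {\rm(R)} and {\rm(S)} imply {\rm(A)}. If $\beta$ is not a vertex of $\Delta$, then any two of {\rm(A)}, {\rm(R)} and {\rm(S)} imply the third, and the same is true with {\rm(A$'$)} in place of {\rm(A)}.
\end{Thm}

By Remark \ref{rem:SY}, the first assertion contains Theorem 2.7 of \cite{SY}. Their inverse theorem (Theorem 2.8) follows too, since any limit $\zeta$ with mean $\beta$ has $\bE\|\zeta-\beta\|^2\leq b(\beta)$, so that (A$'$) holds for some $\alpha$. The next three theorems describe what happens without (S).

\begin{Thm}[direct limit theorem]\label{thm:direct}
Let Assumption \ref{ass:comp} hold, and let $w\in\cR_{1-\alpha}$ with $\alpha\in[0,1)$. Suppose that the law of $S_t/t$ under $\mu_t$ converges to that of $M$ as $t\to\infty$. If $\alpha>0$, suppose also that the law of $S_\varphi/\varphi$ under $\mu_t$ converges to that of $V$. Then $S_n/n\sto\zeta$, where
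\begin{align}\label{eq:GMV}
 G_\zeta(\lambda)=\frac{\bE[(\lambda\cdot M)^{\alpha-1}]}{\bE[(\lambda\cdot V)^\alpha]},
\end{align}
the denominator being $1$ if $\alpha=0$. In particular, if $\alpha>0$ and the law of $\Xi$ under $\mu_t$ converges to that of $\gamma$, then $S_n/n\sto\zeta(\alpha,\gamma)$.
\end{Thm}

When $M$ and $V$ have the same law, \eqref{eq:GMV} is the known transform of a random average with Poisson--Dirichlet$(\alpha,0)$ weights; see Pitman \cite{Pi}. A condition for convergence which is both necessary and sufficient, and needs no regular variation, is given in Proposition \ref{prop:criterion}.

\begin{Thm}[inverse limit theorem]\label{thm:inverse}
Let Assumption \ref{ass:comp} hold. If $S_n/n\nto\zeta$ for some $\nu$, then $S_n/n\sto\zeta$ and the law of $\zeta$ belongs to $\cM_{\bar\alpha}$.

Conversely, for each $\alpha\in[0,1]$, every law in $\cM_\alpha$ is such a limit for a partition of the state space of a null-recurrent Markov chain with $w\in\cR_{1-\alpha}$.
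\end{Thm}

\begin{Thm}[comparison theorem]\label{thm:convex}
Let Assumption \ref{ass:comp} hold, let $\psi:[0,1]\to\bR$ be continuous and convex, and let $i\in\{1,\dots,d\}$.
\begin{enumerate}
\item[\rm(1)] If {\rm(R)} holds, then for every $\nu$,
\begin{align*}
 \limsup_{n\to\infty}\int\psi\big(S_n^{(i)}/n\big)d\nu\leq\bE\big[\psi\big(\zeta^{(i)}_{\alpha,\beta}\big)\big].
\end{align*}
\item[\rm(2)] Whatever $w$ is, if $S_n/n\nto\zeta$ for some $\nu$ and $\beta:=\bE\zeta$, then
\begin{align*}
 \bE\big[\psi(\zeta^{(i)})\big]\leq\bE\big[\psi\big(\zeta^{(i)}_{\bar\alpha,\beta}\big)\big].
\end{align*}
\end{enumerate}
\end{Thm}

Under (R) and (S), both bounds are attained for all $\psi$ at once.

\begin{Rem}[no joint comparison for $d\geq3$]\label{rem:joint}
For $d=2$, Theorem \ref{thm:convex} compares the joint laws. This does not extend to $d=3$. Let $0<\alpha<1$. With probability $1/2$, let $\dot\gamma=e^{(1)}$ on $(0,1/2)$ and $\dot\gamma=e^{(2)}$ on $(1/2,1)$; otherwise let $\dot\gamma\equiv e^{(3)}$. Put $\zeta:=\zeta(\alpha,\gamma)$ and $\beta:=\bE\zeta$, and choose $\eta=(2,1,\eta_3)$ with $\eta\cdot\beta=0$. Then $(\eta\cdot\dot\gamma_u)(\eta\cdot\gamma_u)\geq u(\eta\cdot\dot\gamma_u)^2$, with strict inequality on the second half of the first path. By \eqref{eq:momshape} and \eqref{eq:momarc},
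\begin{align*}
 \bE\big[(\eta\cdot\zeta)^2\big]>(1-\alpha)\sum_i\beta_i\eta_i^2=\bE\big[(\eta\cdot\zeta_{\alpha,\beta})^2\big].
\end{align*}
\end{Rem}

\subsection{Application to Boole's transformation}\label{subsec:boole}

The following criterion reduces Assumption \ref{ass:comp} to a distortion estimate for $T_Y$.

\begin{Lem}\label{lem:partition}
Suppose that for every $\varepsilon>0$ there are a countable partition $\xi$ of $Y$ and a function $v:Y\to\Delta$ such that $\varphi$ and $v$ are constant on each atom of $\xi$, the family $\{\widehat T_Y1_B/\mu(B)\,;\,B\in\xi\}$ is precompact in $L^1(\mu)$, and
\begin{align*}
 \limsup_{t\to\infty}\int\|S_\varphi/\varphi-v\|\,d\mu_t\leq\varepsilon .
\end{align*}
Then Assumption \ref{ass:comp} holds.
\end{Lem}

\begin{proof}
The functions $w(t)^{-1}\widehat T_Y((\varphi\,\lambda\cdot v)\wedge t)$ are bounded multiples of elements of the closed convex hull of the given family. So they lie in a compact set. Their distance from $H_{\lambda,t}$ is at most a constant depending on $\lambda$ times
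\begin{align*}
 \frac1{w(t)}\int_Y(\varphi\wedge t)\|S_\varphi/\varphi-v\|\,d\mu
 =\frac1{w(t)}\int_0^t du\,\tau(u)\int\|S_\varphi/\varphi-v\|\,d\mu_u .
\end{align*}
Since $w(t)\to\infty$, the upper limit of this quantity is at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of the assertions in Example \ref{ex:boole}]
Take $Y=[-1,1]$, $d\mu=dx/2$ and $f=(1_{A^{[c]}},1-1_{A^{[c]}})$. Let $g_k$ be the $k$-th iterate of the inverse branch $y\mapsto(y+\sqrt{y^2+4})/2$, restricted to $[0,1]$. From $g_k^2=g_{k-1}^2+2-g_k^{-2}$ and $g_1\geq1$ we get $g_k^2\geq k$, and then $g_k^2\sim2k$ uniformly. The inverse branches of $T_Y$ are $h_k:=-1/g_k$, $k\geq1$, and their mirror images. If $x=\pm h_k(y)$ with $0<y<1$, then $\varphi(x)=k$ and $|T^jx|=g_{k-j}(y)$ for $1\leq j\leq k$.

It follows that $\mu_t$ is the uniform distribution on $(-\tau(t),\tau(t))$ and that $\tau(t)\sim(2t)^{-1/2}$. Thus $w\in\cR_{1/2}$. Moreover $h_k'=g_k'/g_k^2$ and $g_k'=\prod_{j=1}^k(1+g_j^{-2})^{-1}\leq1$, so that
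\begin{align}\label{eq:distortion}
 |(\log h_k')'|\leq2+2\sum_{j\geq1}j^{-3/2}.
\end{align}

Put $\theta_c(x):=x^2+c\log|x|$ and $\kappa:=(c-1)/2$. As $|x|\to\infty$, we have $\theta_1(Tx)=\theta_1(x)-2+O(x^{-4})$. Hence $\theta_1\circ g_k-2k$ converges uniformly to a continuous function $F$ on $[0,1]$, and
\begin{align}\label{eq:phase}
 \theta_c(g_k(y))=2k+F(y)+\kappa\log(2k)+o(1),\quad\text{uniformly in $y$.}
\end{align}
Let $\Theta(x):=\theta_c(1/x)\in\bR/2\bZ$, and let $\chi$ be the indicator of $[0,1)$ on $\bR/2\bZ$. By \eqref{eq:phase}, for each $r\in(0,1)$,
\begin{align}\label{eq:booleshape}
 \dot\Xi^{(1)}_r=\chi\big(\Theta+\kappa\log(1-r)+o(1)\big),\quad\text{uniformly as $\varphi\to\infty$.}
\end{align}
For large $t$, the real variable $\theta_c(1/x)$ has under $\mu_t$ a decreasing density on a half-line, with supremum $O(\tau(t)^2)$. So the law of $\Theta$ under $\mu_t$ converges to the uniform law on $\bR/2\bZ$.

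Let $\gamma^\theta\in\cE$ have first coordinate $\int_0^u\chi(\theta+\kappa\log(1-r))dr$. Suppose that $\Theta':Y\to\bR/2\bZ$ is within $\delta>0$ of $\Theta$ wherever $\varphi$ is large. By \eqref{eq:booleshape}, for large $\varphi$ the derivatives of $\Xi$ and $\gamma^{\Theta'}$ at $r$ can differ only if $\Theta+\kappa\log(1-r)$ is within $2\delta$ of an integer. The limiting probability of this event is at most $4\delta$. Integrating over $r$, we obtain
\begin{align}\label{eq:booleapprox}
 \limsup_{t\to\infty}\int\sup_u\|\Xi_u-\gamma_u^{\Theta'}\|\,d\mu_t\leq4\sqrt2\,\delta .
\end{align}

We use \eqref{eq:booleapprox} twice. First, let $\xi$ consist of the sets $\pm h_k((\frac j N,\frac{j+1}N))$, $k\geq1$, $0\leq j<N$. On such a set, put $\Theta':=F(j/N)+\kappa\log(2k)$ and $v:=\gamma_1^{\Theta'}$. The corresponding densities are precompact by \eqref{eq:distortion} and the Arzel\`a--Ascoli theorem, and by \eqref{eq:phase} we may let $\delta\to0$ as $N\to\infty$. So Lemma \ref{lem:partition} gives Assumption \ref{ass:comp}.

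Second, take $\Theta'=\Theta$. Since $\theta\mapsto\gamma^\theta$ is continuous almost everywhere, the law of $\Xi$ under $\mu_t$ converges to that of $\gamma^\vartheta$, where $\vartheta$ is uniform on $\bR/2\bZ$. Theorem \ref{thm:direct} gives $S_n/n\sto\zeta(1/2,\gamma^\vartheta)$, whose mean is $(1/2,1/2)$. The autocorrelation of $2\chi-1$ at lag $h$ is $1-2\dist(h,2\bZ)$. Hence \eqref{eq:momshape} with $\eta=(1/2,-1/2)$ yields \eqref{eq:boolevar}. If $c=1$, then $\gamma^\vartheta$ runs along one of the two axes, and the limit is the arcsine distribution. If $c\neq1$, the variance is less than $1/8$, and Theorem \ref{thm:convex} completes the proof.
\end{proof}

\subsection{Application to Markov chains}\label{subsec:markov}

Let $(X_k)_{k\geq0}$ be an irreducible null-recurrent Markov chain on a countable set, and fix a state $o$. The shift on the path space is a CEMPT for the stationary measure (Theorem 4.5.3 of \cite{A97}). Take $Y=\{X_0=o\}$, and let $f$ be any $\Delta$-valued function of $X_0$. By the strong Markov property, $S_\varphi$ and $T_Y$ are independent under $\mu|_Y=\bP_o$. Hence $H_{\lambda,t}$ is constant on $Y$, with a value bounded in $t$, and Assumption \ref{ass:comp} holds.

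Thus our four theorems apply to \emph{every} such chain and \emph{every} finite partition of its state space. For one set, Theorems \ref{thm:arcsine} and \ref{thm:convex} give the following.

\begin{Cor}
Let $A$ be any set of states and $N_n:=\sum_{k<n}1_A(X_k)$. Suppose that $w(n)=\bE_o[\varphi\wedge n]$ is regularly varying with index $1-\alpha$, and that $\bE_o[N_n]/n\to\rho\in(0,1)$. Then every distributional limit point of $N_n/n$ is dominated in the convex order by $\zeta^{(1)}_{\alpha,(\rho,1-\rho)}$. The ratio $N_n/n$ converges in distribution to this variable if and only if
\begin{align*}
 \bE_o\big[N_{\varphi\wedge n}\,(\varphi\wedge n-N_{\varphi\wedge n})\big]=o(n\,w(n)).
\end{align*}
\end{Cor}

\begin{Rem}
Consider an irreducible recurrent random walk on $\bZ$ with $n^{-1}\sum_{k<n}\bP_0[X_k>0]\to\rho\in(0,1)$. By Spitzer's theorem \cite{Sp}, the fraction of time spent positive converges to the beta$(\rho,1-\rho)$ law. For $0<\alpha<1$, Lamperti's density is of order $y^{\alpha-1}$ at distance $y$ from either endpoint. Theorem \ref{thm:convex} (2), with $\psi(y)=(\varepsilon-y)_+$ and its reflection, therefore gives $\bar\alpha\leq\rho\leq1-\bar\alpha$. For centered walks attracted to a stable law of index $p\in(1,2]$ one has $\bar\alpha=1-1/p$, and this is exactly the classical range of the positivity parameter.
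\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double Laplace transforms and strong convergence in distribution}\label{sec:lap}

Assumption \ref{ass:comp} is in force from now on. For $\lambda\in(0,\infty)^d$, set
\begin{align*}
 Q_i(\lambda)&:=\int_Yd\mu\int_0^\varphi\dot S_u^{(i)}e^{-\lambda\cdot S_u}du,\qquad Q:=\sum_iQ_i,\\
 K(\lambda)&:=\int_Y\big(1-e^{-\lambda\cdot S_\varphi}\big)d\mu=\sum_i\lambda_iQ_i(\lambda),\\
 G_t(\lambda)&:=\frac{Q(\lambda/t)}{tK(\lambda/t)}=\frac{\sum_iQ_i(\lambda/t)}{\sum_i\lambda_iQ_i(\lambda/t)}.
\end{align*}
These quantities involve only the first excursion. Write $\lambda_-:=\min_i\lambda_i$ and $\lambda_+:=\max_i\lambda_i$. Since $\lambda_-u\leq\lambda\cdot S_u\leq\lambda_+u$, we have, with constants depending only on $\lambda$,
\begin{align}\label{eq:Kw}
 K(\lambda/t)\asymp w(t)/t .
\end{align}

\begin{Lem}\label{lem:lap}
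For every $\nu$ and $\lambda\in(0,\infty)^d$, as $t\to\infty$,
\begin{align*}
 \int_0^\infty du\int_Xe^{-\lambda\cdot S_{ut}/t}\,d\nu=G_t(\lambda)+o(1).
\end{align*}
\end{Lem}

\begin{proof}
Let $R_t:=t^{-1}\int_0^\infty e^{-\lambda\cdot S_u/t}du\leq1/\lambda_-$. The left-hand side is $\int R_td\nu$. For every integer $k\geq1$,
\begin{align}\label{eq:recursion}
 R_t=t^{-1}\int_0^ke^{-\lambda\cdot S_u/t}du+e^{-\lambda\cdot S_k/t}\,R_t\circ T^k .
\end{align}
Take $k=\varphi$ and integrate over $Y$. As $\int_YR_td\mu=\int_YR_t\circ T_Yd\mu$, we find
\begin{align}\label{eq:exact}
 \int R_t\,p_t\,d\mu=G_t(\lambda),\qquad\text{where }
 p_t:=\frac{\widehat T_Y(1-e^{-\lambda\cdot S_\varphi/t})}{K(\lambda/t)} .
\end{align}
The function $p_t$ is a probability density. From $1-e^{-x/t}=t^{-2}\int_0^\infty(x\wedge s)e^{-s/t}ds$ we get
\begin{align*}
 p_t=\int_0^\infty H_{\lambda,s}\,\frac{w(s)e^{-s/t}}{t^2K(\lambda/t)}\,ds .
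\end{align*}
The total weight is bounded in $t$, by \eqref{eq:concave} and \eqref{eq:Kw}. The closed convex hull of a precompact set is compact, so $\{p_t\}$ is precompact in $L^1(\mu)$.

The rest is the argument behind Proposition 3.1 of \cite{Z07}. By \eqref{eq:recursion} with $k=1$, we have $\|R_t-R_t\circ T\|_\infty=O(1/t)$. Hence $\int R_th\,d\mu\to0$ for $h\in(I-\widehat T)L^1(\mu)$. The annihilator of this subspace consists of the bounded invariant functions, which are constant. So the subspace is dense in $\{h\in L^1(\mu)\,;\,\int h\,d\mu=0\}$. As $R_t$ is uniformly bounded, the convergence extends to the latter space, and is uniform on its compact subsets. Therefore $\int R_t(p_t-d\nu/d\mu)d\mu\to0$, and \eqref{eq:exact} gives the result.
\end{proof}

The processes $Z^t:=(S_{ut}/t)_{u\geq0}$ take values in the set of Lipschitz paths which start at $0$ and have derivative in $\Delta$. This set is compact for locally uniform convergence. If $Z^t\nto Z$ along a sequence $t\to\infty$, then Lemma \ref{lem:lap} shows that, along this sequence,
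\begin{align}\label{eq:GZ}
 G_t(\lambda)\to\int_0^\infty\bE\big[e^{-\lambda\cdot Z_u}\big]du .
\end{align}

\begin{Prop}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $S_n/n$ converges in distribution under some $\nu$;
\item[\rm(ii)] $S_n/n\sto\zeta$ for some $\zeta$;
\item[\rm(iii)] $G(\lambda):=\lim_{t\to\infty}G_t(\lambda)$ exists for every $\lambda\in(0,\infty)^d$.
\end{enumerate}
In this case $G=G_\zeta$.
\end{Prop}

\begin{proof}
If $S_n/n\nto\zeta$, then $Z_u$ has the law of $u\zeta$ for every limit point $Z$. So \eqref{eq:GZ} gives (iii), with $G=G_\zeta$. Assume (iii), and let $Z$ be any limit point under any $\nu$. Since $|Z_u|=u$,
\begin{align*}
 G(\lambda+q\one)=\int_0^\infty e^{-qu}\,\bE\big[e^{-\lambda\cdot Z_u}\big]du,\qquad q>0 .
\end{align*}
The expectation is continuous in $u$, so $G$ determines the law of $Z_1$. This proves (ii), which trivially implies (i).
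\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling limits}\label{sec:scaling}

Fix $\nu$. We denote the Laplace transform of a measure by a hat. Define measures on $[0,\infty)^d$ by
\begin{align*}
 m_i^t:=\frac1{w(t)}\int_Yd\mu\int_0^\varphi\dot S_u^{(i)}\,\delta_{S_u/t}\,du .
\end{align*}
Then $\widehat m_i^t(\lambda)=Q_i(\lambda/t)/w(t)$, and
\begin{align}\label{eq:mass}
 m_i^t\{|x|\leq r\}=w_i(rt)/w(t)\leq1\vee r .
\end{align}
Hence every sequence $t\to\infty$ has a subsequence along which $Z^t\nto Z$ and each $m_i^t$ converges vaguely to a measure $m_i$. We call $(Z,m_1,\dots,m_d)$ a \emph{scaling limit}. Put $m:=\sum_im_i$, let $\omega_i$ and $\omega$ be the images of $m_i$ and $m$ under $x\mapsto|x|$, and let
\begin{align*}
 U:=\int_0^\infty\bP[Z_u\in\cdot\,]\,du .
\end{align*}
The derivative of $r\mapsto w_i(rt)/w(t)$ is at most $t\tau(rt)/w(t)\leq1\vee r^{-1}$. So $\omega$ has no atom in $(0,\infty)$, and along the subsequence
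\begin{align}\label{eq:omega}
 w_i(rt)/w(t)\to\omega_i[0,r]\quad(r>0);\qquad\text{in particular }\omega[0,1]=1 .
\end{align}
By \eqref{eq:mass} the Laplace transforms converge as well. Thus \eqref{eq:GZ} becomes
\begin{align}\label{eq:key}
 \widehat U(\lambda)\sum_i\lambda_i\widehat m_i(\lambda)=\widehat m(\lambda),\qquad\lambda\in(0,\infty)^d .
\end{align}

\begin{Lem}\label{lem:dictionary}
{\rm(1)} For $\alpha\in[0,1]$, $w\in\cR_{1-\alpha}$ if and only if $\widehat\omega(q)$ is proportional to $q^{\alpha-1}$ in every scaling limit.

{\rm(2)} Condition {\rm(S)} holds if and only if, in every scaling limit, each $m_i$ is carried by the axis $[0,\infty)e^{(i)}$.
\end{Lem}

\begin{proof}
(1) Since $\omega[0,1]=1$, the proportionality means that $\omega[0,r]=r^{1-\alpha}$ for all $r>0$. The assertion follows from \eqref{eq:omega}.

(2) The derivative of $\sum_{i<j}S_u^{(i)}S_u^{(j)}$ is $\sum_{i\neq j}\dot S_u^{(i)}S_u^{(j)}$. Therefore
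\begin{align*}
 \sum_{i\neq j}\int_{|x|\leq r}x_j\,m_i^t(dx)=\frac{r\,w(rt)}{w(t)}\,\sigma(rt).
\end{align*}
We may pass to the limit on the left, because $m\{|x|=r\}=0$. Under (S) the limit is $0$ for all $r$. For the converse, take $r=1$.
\end{proof}

\begin{Lem}\label{lem:moments}
For $\beta\in\Delta$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $w_i(t)/w(t)\to\beta_i$ for each $i$;
\item[\rm(ii)] $\omega_i=\beta_i\omega$ for each $i$, in every scaling limit;
\item[\rm(iii)] $\int(S_n/n)\,d\nu\to\beta$.
\end{enumerate}
If they hold, then every scaling limit satisfies, for $q>0$,
\begin{align}\label{eq:variance}
 \frac{q^2}2\int_0^\infty e^{-qu}\,\bE\|Z_u-u\beta\|^2du=\frac{-b(\beta)\,\widehat\omega'(q)-D(q)}{\widehat\omega(q)},
\end{align}
where
\begin{align*}
 D(q):=\sum_{i\neq j}(1-\beta_i+\beta_j)\int x_je^{-q|x|}\,m_i(dx)\geq0 .
\end{align*}
\end{Lem}

\begin{proof}
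The equivalence of (i) and (ii) follows from \eqref{eq:omega}. Let $\lambda=q\one+\varepsilon\eta$, with $\eta\in\bR^d$ and $\varepsilon$ small. Then \eqref{eq:key} reads
\begin{align}\label{eq:expand}
 \int_0^\infty e^{-qu}\,\bE\big[e^{-\varepsilon\eta\cdot Z_u}\big]du
 =\Big(q+\varepsilon\,\frac{\sum_j\eta_j\widehat m_j(\lambda)}{\widehat m(\lambda)}\Big)^{-1}.
\end{align}
The terms of first order in $\varepsilon$ give
\begin{align*}
 q^2\int_0^\infty e^{-qu}\,\bE\big[Z_u^{(i)}\big]du=\widehat\omega_i(q)/\widehat\omega(q).
\end{align*}
So (ii) holds if and only if $\bE Z_u\equiv u\beta$ in every scaling limit, which is equivalent to (iii).

Assume (ii) and take $\eta=e^{(i)}-\beta_i\one$. The signed measure $\sum_j\eta_jm_j=m_i-\beta_im$ annihilates functions of $|x|$. Hence
\begin{align*}
 \sum_j\eta_j\widehat m_j(\lambda)=-\varepsilon I_i+O(\varepsilon^2),\qquad
 I_i:=\int x_ie^{-q|x|}\,(m_i-\beta_im)(dx).
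\end{align*}
The terms of second order in \eqref{eq:expand} now give
\begin{align*}
 \frac{q^2}2\int_0^\infty e^{-qu}\,\bE\big[(Z^{(i)}_u-u\beta_i)^2\big]du=I_i/\widehat\omega(q).
\end{align*}
Finally, $\sum_iI_i=\sum_i\int(x_i-\beta\cdot x)e^{-q|x|}m_i(dx)$, and
\begin{align*}
 x_i-\beta\cdot x=(1-\beta_i)|x|-\sum_{j:\,j\neq i}(1-\beta_i+\beta_j)x_j .
\end{align*}
Since $\int|x|e^{-q|x|}m_i(dx)=-\beta_i\widehat\omega'(q)$, this proves \eqref{eq:variance}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the characterization and of the direct limit theorem}\label{sec:direct}

\begin{proof}[Proof of Theorem \ref{thm:arcsine}]
Assume (R) and (S). By Lemmas \ref{lem:dictionary} and \ref{lem:moments}, in every scaling limit $\widehat m_i(\lambda)=\widehat\omega_i(\lambda_i)=C\beta_i\lambda_i^{\alpha-1}$, with $C>0$ independent of $i$. So $G_t$ converges to the function \eqref{eq:Garc}, and Proposition \ref{prop:criterion} gives (A).

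Now suppose that $\beta$ is not a vertex, and that (A$'$) holds for $\nu$. Then $b(\beta)>0$, and all the coefficients $1-\beta_i+\beta_j$ are positive. Lemma \ref{lem:moments} gives the second half of (R). In every scaling limit we have $\bE\|Z_u-u\beta\|^2=(1-\alpha)b(\beta)u^2$, so \eqref{eq:variance} becomes
\begin{align*}
 D(q)=-b(\beta)\Big(\widehat\omega'(q)+\frac{1-\alpha}q\,\widehat\omega(q)\Big).
\end{align*}
The left-hand side vanishes identically if and only if each $m_i$ is carried by its axis. The right-hand side does so if and only if $\widehat\omega(q)$ is proportional to $q^{\alpha-1}$. By Lemma \ref{lem:dictionary}, (S) and (R) are therefore equivalent under (A$'$), and in particular under (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
By the monotone density theorem (Theorem 1.7.2 of \cite{BGT}), $t\tau(t)\sim(1-\alpha)w(t)$. Hence $\tau\in\cR_{-\alpha}$ and
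\begin{align}\label{eq:small}
 \lim_{\varepsilon\downarrow0}\lim_{t\to\infty}\frac{w(\varepsilon t)}{t\tau(t)}=0 .
\end{align}
By Fubini's theorem,
\begin{align*}
 \frac{Q(\lambda/t)}{t\tau(t)}=\int_0^\infty du\,\frac{\tau(ut)}{\tau(t)}\int e^{-\lambda\cdot S_{ut}/t}\,d\mu_{ut}.
\end{align*}
The part $u\leq\varepsilon$ is controlled by \eqref{eq:small}. For $u>\varepsilon$ the integrand is $O(e^{-\lambda_-u})$. Therefore
\begin{align}\label{eq:Qlimit}
 \frac{Q(\lambda/t)}{t\tau(t)}\to\int_0^\infty u^{-\alpha}\,\bE\big[e^{-u\lambda\cdot M}\big]du
 =\Gamma(1-\alpha)\,\bE\big[(\lambda\cdot M)^{\alpha-1}\big].
\end{align}

The contribution of $\{\varphi\leq\varepsilon t\}$ to $K(\lambda/t)$ is at most $\lambda_+w(\varepsilon t)/t$. Suppose that $\alpha>0$. For $r>0$ and continuous $h:\Delta\to\bR$,
\begin{align}\label{eq:product}
 \frac1{\tau(t)}\int_{Y\cap\{\varphi>rt\}}h(S_\varphi/\varphi)\,d\mu
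 =\frac{\tau(rt)}{\tau(t)}\int h(S_\varphi/\varphi)\,d\mu_{rt}\to r^{-\alpha}\,\bE[h(V)].
\end{align}
So the image of $\mu|_Y/\tau(t)$ under $(\varphi/t,S_\varphi/\varphi)$ converges weakly on $(\varepsilon,\infty)\times\Delta$ to the product of $\alpha r^{-1-\alpha}dr$ and the law of $V$. Together with \eqref{eq:small}, this gives
\begin{align}\label{eq:Klimit}
 \frac{K(\lambda/t)}{\tau(t)}\to\int_0^\infty\bE\big[1-e^{-r\lambda\cdot V}\big]\alpha r^{-1-\alpha}dr
 =\Gamma(1-\alpha)\,\bE\big[(\lambda\cdot V)^\alpha\big].
\end{align}
If $\alpha=0$, then $K(\lambda/t)/\tau(t)\to1$, because for all $r,\varepsilon>0$,
\begin{align*}
 (1-e^{-\lambda_-r})\tau(rt)\leq K(\lambda/t)\leq\tau(\varepsilon t)+\lambda_+w(\varepsilon t)/t .
\end{align*}
In both cases $G_t$ converges to the right-hand side of \eqref{eq:GMV}, and Proposition \ref{prop:criterion} applies.

Suppose finally that $\alpha>0$ and that the shapes converge. The computation \eqref{eq:product}, with $\Xi$ in place of $S_\varphi/\varphi$, shows that the law of $(t/\varphi,\Xi)$ under $\mu_t$ converges to that of $(W,\gamma)$. Here $W$ is independent of $\gamma$ and has density $\alpha u^{\alpha-1}$ on $(0,1)$. The hypotheses thus hold with $V=\gamma_1$ and $M=\gamma_W/W$, and \eqref{eq:GMV} becomes \eqref{eq:Gshape}.
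\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the inverse limit theorem}\label{sec:inverse}

Here neither the regular variation of $w$ nor the convergence of the shapes is available. We construct $\gamma$ by averaging over ranges of scales whose endpoints contribute negligibly. The following lemma provides such ranges. It is similar in spirit to the existence of P\'olya peaks (Drasin--Shea \cite{DS}).

\begin{Lem}\label{lem:ranges}
Let $y(t):=t^{\bar\alpha-1}w(t)$. There are $a_n<b_n$ with $a_n\to\infty$ such that
\begin{align*}
 y(a_n)+y(b_n)=o(N_n),\qquad\text{where }N_n:=\int_{a_n}^{b_n}y(t)\frac{dt}t .
\end{align*}
\end{Lem}

\begin{proof}
Put $z(r):=y(e^r)$. By \eqref{eq:concave} and the monotonicity of $w$, the function $\log z$ is $1$-Lipschitz. So the integrals of $z$ over $[r-1,r]$ and over $[r,r+1]$ are at least $z(r)/e$. If the lemma fails, there are $C$ and $r_0$ such that
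\begin{align*}
 \int_r^{r'}z(s)ds\leq C\big(z(r)+z(r')\big),\qquad r_0\leq r<r' .
\end{align*}

Suppose first that $\liminf_{r\to\infty}z(r)=0$. Then $I(r):=\int_r^\infty z(s)ds$ satisfies $z/e\leq I\leq Cz=-CI'$ on $[r_0,\infty)$. Hence $z(r)=O(e^{-r/C})$. This means that $t/w(t)=t^{\bar\alpha}/y(t)$ grows at least like $t^{\bar\alpha+1/C}$, contrary to the definition of $\bar\alpha$.

Otherwise $z$ is bounded away from $0$ on $[r_0,\infty)$. Then, for some $C_1$, the function $J(r):=\int_{r_0}^rz(s)ds$ satisfies $z/e\leq J\leq C_1z=C_1J'$ on $[r_0+1,\infty)$. Hence $z(r+h)\geq(eC_1)^{-1}e^{h/C_1}z(r)$ for $r\geq r_0+1$ and $h\geq0$. So the supremum in the definition of $\bar\alpha$ is finite for $\rho=\bar\alpha-1/C_1$, which is again a contradiction.
\end{proof}

\begin{Lem}\label{lem:exchange}
Let $\alpha:=\bar\alpha\in(0,1)$, and let $F_t(x)$ be a measurable function on $(0,\infty)\times Y$ with $|F_t|\leq C(1\wedge(\varphi/t))$. Then
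\begin{align*}
 \int_{a_n}^{b_n}dt\,t^{\alpha-1}\int_YF_t\,d\mu
 =\int_{Y\cap\{a_n<\varphi\leq b_n\}}d\mu\int_0^\infty F_t\,t^{\alpha-1}dt+o(N_n).
\end{align*}
\end{Lem}

\begin{proof}
The two domains of integration differ only within the sets $\{t\leq r<\varphi\}$ and $\{\varphi\leq r<t\}$, where $r=a_n$ or $b_n$. These contribute at most
\begin{align*}
 \frac{Cr^\alpha\tau(r)}\alpha\leq\frac{Cy(r)}\alpha
 \qquad\text{and}\qquad
 \frac{Cr^{\alpha-1}}{1-\alpha}\int_{Y\cap\{\varphi\leq r\}}\varphi\,d\mu\leq\frac{Cy(r)}{1-\alpha},
\end{align*}
respectively. Now use Lemma \ref{lem:ranges}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
By Proposition \ref{prop:criterion}, $S_n/n\sto\zeta$ and $G_t\to G_\zeta$. If $\bar\alpha=0$, the law of $\zeta$ belongs to $\cM_0$ by definition.

(i) \emph{The case $\alpha:=\bar\alpha\in(0,1)$.}
Lemma \ref{lem:exchange} with $F_t=1\wedge(\varphi/t)$ gives
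\begin{align}\label{eq:normalization}
 \int_{Y\cap\{a_n<\varphi\leq b_n\}}\varphi^\alpha d\mu\sim\alpha(1-\alpha)N_n .
\end{align}
Let $P_n$ be the law of $\Xi$ under the probability measure proportional to $\varphi^\alpha d\mu$ on $Y\cap\{a_n<\varphi\leq b_n\}$. As $\cE$ is compact, we may assume that $P_n$ converges to the law of some $\gamma$. Fix $\lambda$, and take
\begin{align*}
 F_t:=\frac1t\int_0^\varphi e^{-\lambda\cdot S_u/t}du-G_\zeta(\lambda)\big(1-e^{-\lambda\cdot S_\varphi/t}\big).
\end{align*}
This function satisfies the bound in Lemma \ref{lem:exchange}. By \eqref{eq:Kw},
\begin{align*}
 \int_YF_t\,d\mu=\big(G_t(\lambda)-G_\zeta(\lambda)\big)K(\lambda/t)=o(w(t)/t),
\end{align*}
so the left-hand side in that lemma is $o(N_n)$. On the other hand, the substitution $s=1/t$ gives $\int_0^\infty F_t\,t^{\alpha-1}dt=\Gamma(1-\alpha)\varphi^\alpha\Lambda(\Xi)$, where
\begin{align*}
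 \Lambda(g):=\int_0^1(\lambda\cdot g_u)^{\alpha-1}du-\frac{G_\zeta(\lambda)}\alpha(\lambda\cdot g_1)^\alpha,\qquad g\in\cE.
\end{align*}
In view of \eqref{eq:normalization}, we conclude that $\int\Lambda\,dP_n\to0$. The functional $\Lambda$ is continuous on $\cE$, since $\lambda\cdot g_u\geq\lambda_-u$. Hence $\bE[\Lambda(\gamma)]=0$. The choice of $\gamma$ did not depend on $\lambda$, so $G_\zeta$ has the form \eqref{eq:Gshape}.

(ii) \emph{The case $\bar\alpha=1$.}
Let $\beta:=\bE\zeta$, and suppose that $\zeta$ is not constant. Then $\delta:=\bE\|\zeta-\beta\|^2/b(\beta)>0$. By \eqref{eq:variance}, every scaling limit satisfies $-\widehat\omega'(q)/\widehat\omega(q)\geq\delta/q$. Hence, for $r\geq1$,
\begin{align*}
 r^\delta/e\leq r^\delta\,\widehat\omega(1)\leq\widehat\omega(1/r)
 =\int_0^\infty e^{-s}\omega[0,rs]\,ds\leq2\,\omega[0,r],
\end{align*}
where we used \eqref{eq:omega} and \eqref{eq:concave}. Fixing $r$ large, we obtain $w(rt)\geq2w(t)$ for all large $t$. Iteration gives $\bar\alpha\leq1-\log2/\log r$, a contradiction.

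(iii) \emph{Every law in $\cM_\alpha$ occurs.}
If $0<\alpha<1$, let $\gamma$ be any $\cE$-valued random variable. If $\alpha\in\{0,1\}$, let $\zeta$ have the prescribed law and put $\gamma_u:=u\zeta$. Take a positive integer $L$, independent of $\gamma$, with $\bP[L>k]=(k+1)^{-\alpha}$ if $\alpha>0$, and $\bP[L>k]=1/\log(k+e)$ if $\alpha=0$. Given $\gamma$ and $L$, form a word of length $L$ in the alphabet $\{1,\dots,d\}$ by choosing its letters independently, the $j$-th according to the probability vector $L(\gamma_{j/L}-\gamma_{(j-1)/L})$.

Consider the chain which, from a state $o$, selects such a word, runs through its positions in order, and returns to $o$. Its other states are the pairs consisting of a word of positive probability and a position in it. Assign such a pair to $A_i$ if the letter at that position is $i$, and assign $o$ to $A_1$. The chain is irreducible and null-recurrent, with $\varphi=L+1$. Thus $w\in\cR_{1-\alpha}$, and Assumption \ref{ass:comp} holds by Subsection \ref{subsec:markov}.

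If $0<\alpha<1$, Chebyshev's inequality and the equicontinuity of $\cE$ show that the law of $\Xi$ under $\mu_t$ converges to that of $\gamma$. By Theorem \ref{thm:direct}, $S_n/n$ converges to a variable with transform \eqref{eq:Gshape}. This also proves that $\zeta(\alpha,\gamma)$ exists. If $\alpha=0$, Theorem \ref{thm:direct} applies with $M=\zeta$, and the limit is $\zeta$. If $\alpha=1$, all letters are independent with the same distribution $\zeta$, and the visits to $o$ have density zero. So $S_n/n\to\zeta$ by the law of large numbers.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the comparison theorem}\label{sec:convex}

The general scheme is familiar from convex comparisons of Markov processes, such as Hajek's \cite{Ha}: one tests the given process against a function built from the extremal one. Our limit $Z$ need not be Markovian, and \eqref{eq:key} takes the place of its generator.

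Replacing $f$ by $(f_i,1-f_i)$ preserves Assumption \ref{ass:comp}, and (R) then holds with $(\beta_i,1-\beta_i)$. By \eqref{eq:Garc}, $\zeta_{\alpha,\beta}^{(i)}$ has the law of the first coordinate of $\zeta_{\alpha,(\beta_i,1-\beta_i)}$. We may therefore assume that $d=2$ and $i=1$.

Let $\cD$ be the set of restrictions to $[0,\infty)^2$ of functions in $C_c^\infty(\bR^2)$. Let $\cD_{\rm cx}$ consist of those members of $\cD$ which are convex on each segment $\{|x|=u\}$. By Fourier inversion, each $\Psi\in\cD$ can be written as
\begin{align}\label{eq:fourier}
 \Psi(x)=\int_{\bR^2}e^{-(\one+\sqrt{-1}\,\xi)\cdot x}g(\xi)\,d\xi
\end{align}
with a rapidly decreasing $g$. This formula may be differentiated under the integral sign.

\begin{Lem}\label{lem:monotone}
Consider a scaling limit. Let $m_i^*$ be the image of $m_i$ under $x\mapsto|x|e^{(i)}$, and let $m^*:=m_1^*+m_2^*$. Then, for $\Psi\in\cD_{\rm cx}$,
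\begin{align*}
 \int\Psi\,dm^*+\sum_{i=1}^2\iint\partial_i\Psi(x+y)\,m_i^*(dx)\,U(dy)\geq0 .
\end{align*}
\end{Lem}

\begin{proof}
Put $J_i(x):=\Psi(x)+\int\partial_i\Psi(x+y)U(dy)$. For $\Psi(x)=e^{-\lambda\cdot x}$, equation \eqref{eq:key} says that
\begin{align}\label{eq:weak}
 \int J_1\,dm_1+\int J_2\,dm_2=0 .
\end{align}
By analytic continuation this holds for all complex $\lambda$ whose coordinates have positive real parts. By \eqref{eq:fourier} and Fubini's theorem it holds for all $\Psi\in\cD$.

Since $Z_0=0$ and $|Z_u|\to\infty$, we have $\Psi(x)=-\int_0^\infty\dot Z_u\cdot\nabla\Psi(x+Z_u)du$. Using $\dot Z^{(1)}_u+\dot Z^{(2)}_u=1$, we find
\begin{align*}
 J_1(x)&=\bE\int_0^\infty\dot Z_u^{(2)}\,(\partial_1\Psi-\partial_2\Psi)(x+Z_u)\,du,\\
 J_2(x)&=\bE\int_0^\infty\dot Z_u^{(1)}\,(\partial_2\Psi-\partial_1\Psi)(x+Z_u)\,du .
\end{align*}
If $\Psi\in\cD_{\rm cx}$, then $\partial_1\Psi-\partial_2\Psi$ is non-decreasing in the direction $e^{(1)}-e^{(2)}$. Both coordinates of $\dot Z_u$ are non-negative, so $J_i(x)\leq J_i(|x|e^{(i)})$ for $i=1,2$. Inserting this in \eqref{eq:weak} gives $\sum_i\int J_i\,dm_i^*\geq0$, as claimed.
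\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
(1) It is enough to prove that $\bE[\psi(Z_1^{(1)})]\leq\bE[\psi(\zeta^{(1)}_{\alpha,\beta})]$ in every scaling limit. By (R) and Lemmas \ref{lem:dictionary} and \ref{lem:moments}, we have $\widehat m_i^*(\lambda)=\widehat\omega_i(\lambda_i)=C\beta_i\lambda_i^{\alpha-1}$ for some $C>0$. Let $\Pi$ be the measure on $[0,\infty)^2$ with
\begin{align*}
 \widehat\Pi(\lambda)=\frac1{C(\beta_1\lambda_1^\alpha+\beta_2\lambda_2^\alpha)} .
\end{align*}
It is the potential measure of a pair of independent stable subordinators if $0<\alpha<1$, that of a linear drift if $\alpha=1$, and $C^{-1}\delta_0$ if $\alpha=0$. Then
\begin{align}\label{eq:potential}
 \widehat\Pi(\lambda)\sum_i\lambda_i\widehat m_i^*(\lambda)=1,\qquad
 m^**\Pi=U^*:=\int_0^\infty\bP[u\zeta_{\alpha,\beta}\in\cdot\,]\,du,
\end{align}
where the second identity follows from \eqref{eq:Garc}.

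Given $\Phi\in\cD_{\rm cx}$, put $\Psi(x):=\int\Phi(x+z)\Pi(dz)$. This function is smooth, vanishes for large $|x|$, and is convex on each segment $\{|x|=u\}$. So $\Psi\in\cD_{\rm cx}$. The first identity in \eqref{eq:potential}, extended to $\cD$ by \eqref{eq:fourier} and applied to $\Phi(\cdot+y)$, gives
\begin{align*}
 \sum_i\int\partial_i\Psi(x+y)\,m_i^*(dx)=-\Phi(y),\qquad y\in[0,\infty)^2 .
\end{align*}
The second gives $\int\Psi\,dm^*=\int\Phi\,dU^*$. Lemma \ref{lem:monotone} therefore yields
\begin{align*}
 \int\Phi\,dU\leq\int\Phi\,dU^* .
\end{align*}

By approximation with Bernstein polynomials, we may assume that $\psi$ is a polynomial which is convex on $[0,1]$. Take $\Phi(x)=h(|x|)\psi(x_1/|x|)$, where $h$ is a smooth probability density with compact support in $(0,\infty)$. We obtain
\begin{align*}
 \int_0^\infty h(u)\,\bE\big[\psi(Z_u^{(1)}/u)\big]du\leq\bE\big[\psi\big(\zeta_{\alpha,\beta}^{(1)}\big)\big].
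\end{align*}
Letting the support of $h$ shrink to $\{1\}$ proves (1).

(2) By Theorem \ref{thm:inverse}, $\zeta$ is also the limit of the occupation time ratios of a Markov chain whose wandering rate belongs to $\cR_{1-\bar\alpha}$. By Lemma \ref{lem:moments}, this chain satisfies (R) with parameters $\bar\alpha$ and $\beta=\bE\zeta$. Applying (1) to it completes the proof.
\end{proof}

\end{document}
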